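# On Approximability of Fair $k$-Center in Fixed-Dimensional $\ell_p$-metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Fair $k$-Center problem, the input is a set of points in a metric space, partitioned into groups, together with a quota for each group. We must select the prescribed number of centers from every group so as to minimize the largest distance from a point to its nearest center.

Chen, Li, Liang, and Wang [Algorithmica'16] gave a $3$-approximation, and this factor is optimal in general metrics. For metrics of bounded doubling dimension, and for Euclidean metrics, the best known hardness factor was $2$. It was open whether low dimension suffices to beat the factor $3$.

We show that it does not. There is an absolute constant $d$ such that Fair $k$-Center is NP-hard to approximate within any factor below $3$ in $\mathbb{R}^d$ under the $\ell_1$-metric or the $\ell_\infty$-metric. This determines the approximation threshold for doubling metrics. We also show that in every $\ell_p$-metric, including the Euclidean one, the problem is NP-hard to approximate within some constant strictly greater than $2$ in a fixed dimension. Both results hold when each group has at most two points and supplies exactly one center.

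The main obstacle is that a candidate center must itself be covered, and whichever center covers it also serves its clients at distance $2$. We allow these shortcuts and encode the same hard formula twice, once in the intended centers and once in the shortcuts. A container lemma for the hypercube lets us decode an assignment from any mixture of the two.

## 1 Introduction

Given a finite set $P$ in a metric space, the $k$-center problem asks for $k$ points of $P$ that minimize the maximum distance from a point of $P$ to its nearest chosen point. It has a $2$-approximation [Gon85, HS85], and no better factor is possible unless $\mathsf{P}=\mathsf{NP}$ [HN79].

In many applications the centers are subject to quotas. A content distribution network may have a budget for each type of server [CLLW16], and a summary of a data set may have to contain a prescribed number of members of each demographic group [KAM19].

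Formally, an instance of *Fair $k$-Center* consists of $P$, a partition of $P$ into groups $G_1,\dots,G_g$, and quotas $k_1,\dots,k_g$ with sum $k$. A set $S\subseteq P$ is *feasible* if $|S\cap G_j|=k_j$ for all $j$. Its *radius* is $\max_{v\in P}\operatorname{dist}(v,S)$, and $\mathsf{OPT}$ is the minimum radius of a feasible set. Adding centers never increases the radius, so the quotas may equally be read as upper bounds. The problem is thus the partition matroid case of *Matroid Center*.

**General Metrics.** Chen, Li, Liang, and Wang [CLLW16] gave a $3$-approximation for Matroid Center. Jones, Nguyen, and Nguyen [JNN20] obtained the same factor for Fair $k$-Center with a faster algorithm. Chuzhoy et al. [CGH+05] proved $(3-\varepsilon)$-hardness for $k$-center with costs, and their instances can be read as instances of Matroid Center [ASW21]. Thejaswi [The26] extended this hardness to the case where exactly one center is taken from each group.

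**Geometric Metrics.** Much less is known for geometric inputs. The problem is NP-hard to approximate below a factor of $2$ already on the real line [CLLW16], where Angelidakis, Sergeev, and Westermark [ASW21] gave a $2.5$-approximation. To our knowledge, no hardness factor above $2$ was known in any fixed dimension.

Bounded doubling dimension has been used to design dynamic and sliding-window algorithms for the problem [PPP23, CPPV25], but their ratios stay at $3+\varepsilon$. Thejaswi [The26] singles out doubling and Euclidean metrics as settings in which the factor $3$ might be improved.

**Open Question 1.** *Does Fair $k$-Center admit a polynomial-time approximation with ratio below $3$ in metrics of bounded doubling dimension?*

In Euclidean space, the known bounds even left room for the quotas to cost nothing over the classical factor.

**Open Question 2.** *Does Euclidean Fair $k$-Center admit a polynomial-time $2$-approximation, at least in every fixed dimension?*

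### 1.1 Our results

Call an instance *paired* if every group has one or two points and every quota is $1$. Our first result answers Open Question 1 in the negative.

**Theorem 1.1.** *There is a constant $d$ such that the following holds for $p\in\{1,\infty\}$. Given a paired instance of Fair $k$-Center in $(\mathbb{Q}^d,\ell_p)$, it is NP-hard to distinguish $\mathsf{OPT}\le 1$ from $\mathsf{OPT}\ge 3$.*

Every subset of a $d$-dimensional normed space has doubling dimension $O(d)$. Hence, unless $\mathsf{P}=\mathsf{NP}$, the $3$-approximation of [CLLW16] is optimal in doubling metrics, for Fair $k$-Center and for Matroid Center. This remains true for algorithms whose running time, including its exponent, depends arbitrarily on the dimension.

Our second result answers Open Question 2, also in the negative.

**Theorem 1.2.** *There is an absolute constant $\varepsilon_0>0$ such that, for every $p\in[1,\infty]$, there is a dimension $d(p)$ with the following property. Given a paired instance of Fair $k$-Center in $(\mathbb{Q}^{d(p)},\ell_p)$, it is NP-hard to distinguish $\mathsf{OPT}\le 1$ from $\mathsf{OPT}\ge 2+\varepsilon_0$.*

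Thus quotas make $k$-center strictly harder to approximate in every $\ell_p$-metric.

The dimensions in both theorems are very large, and $\varepsilon_0$ is very small. We do not determine the exact threshold for $1<p<\infty$, nor in small dimensions such as the line and the plane.

### 1.2 Our Techniques

#### 1.2.1 Proof Overview of Theorem 1.1: Hardness in the $\ell_1$- and $\ell_\infty$-metrics

**Prior Work and Technical Difficulties.** Quotas can tie together points that are far apart. A reduction can therefore place constant-size gadgets at large distances from each other and let the groups carry all of the global structure. This is how the hardness on the line is proved [CLLW16], and we use the same device.

The difficulty in passing the factor $2$ lies inside the gadgets. Suppose a point $z$ is a center when a variable is true, and serves some clients at distance $1$. When the variable is false, $z$ must still be covered, say by a center $h$. Then $h$ serves all clients of $z$ at distance $2$. A solution of radius $2$ can use $h$ and $z$ interchangeably, although they stand for opposite truth values.

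In general metrics, Chuzhoy et al. [CGH+05] overcome this by arranging hard covering problems in layers, so that covering the candidate centers is itself hard. We keep the idea of making both levels hard. However, their hard instances are encoded in the metric, whereas we can only afford gadgets of constant size.

**A Gadget from a Hypercube and a Star.** At every vertex of a $D$-dimensional hypercube we place a star with one *hub* and $m$ *leaves*. For every edge of the cube and every $i\in[m]$, we place a *client* between the $i$-th leaves of the two endpoints. Clients are not allowed to be centers.

There are two intended solutions of radius $1$. Each takes all leaves on one side of the bipartition of the cube and all hubs on the other side. In the $\ell_1$-metric, the only hubs and leaves at distance less than $3$ from a client are its two leaves and their hubs. So in a solution of radius less than $3$, for each $i$, the vertices whose hub or $i$-th leaf is a center form a vertex cover of the cube.

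**Decoding.** We would like to say that any such solution announces a truth value, either through many hubs or through many leaves. Each point lies in only one group, so it can be checked only once. If the solution could use an arbitrary dense set of points, it would escape every check by omitting a small fraction of them.

This is where the cube helps. By a container lemma, every vertex cover of the cube includes a dense set from a fixed family of size $2^{o(2^D)}$. The family is small enough that a random assignment of points to checks works against all of its members at once.

We check every clause of a formula once on the hubs and once on the leaves. A solution of radius less than $3$ then splits the variables into two classes, according to whether they are decoded from hubs or from leaves, and satisfies all clauses inside either class. We reduce from formulas for which even such a split is impossible in the soundness case.

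#### 1.2.2 Proof Overview of Theorem 1.2: Hardness Beyond $2$ in $\ell_p$-metrics

The reduction uses only a short list of distance inequalities, so it suffices to realize the gadget in Euclidean space. We put the leaves of each star at the vertices of a regular simplex and push each client outward, away from the other leaves of its stars. To keep the client close to its own leaves, we shrink the cube.

Balancing these two effects gives a factor that tends to $2$ as $m\to\infty$ but exceeds $2$ for every finite $m$. Since $m$ is an absolute constant, this is enough. Dvoretzky's theorem transfers the gadget to every $\ell_p$-metric.

### 1.3 Organization of the Paper

Section 2 fixes notation and states the results we cite. Section 3 establishes the hardness of our starting problem, and Section 4 proves two combinatorial lemmas. Section 5 gives the reduction for an abstract gadget. Section 6 realizes the gadget in $\ell_p$-metrics and completes the proofs of both theorems.

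## 2 Preliminaries

**Hypercube.** The graph $Q_D$ has vertex set $X=\{0,1\}^D$, and two vertices are adjacent if they differ in exactly one coordinate. The *parity* of a vertex is the sum of its coordinates modulo $2$. Every edge has one endpoint of each parity. For $\omega\in\{0,1\}^{D-1}$ and $b\in\{0,1\}$, we write $\omega^b$ for the vertex of parity $b$ whose first $D-1$ coordinates are $\omega$.

**Satisfiability.** We use the bounded-occurrence form of the PCP theorem.

**Theorem 2.1** ([AS98, ALMSS98]; see [Fei98]). *There is a constant $\gamma>0$ for which the following is NP-hard. Given a 3-CNF formula in which every variable occurs in at most five clauses, distinguish the case that it is satisfiable from the case that every assignment satisfies at most a $1-\gamma$ fraction of its clauses.*

**Expanders.** The next statement combines the standard construction of expanders of every size with the expander mixing lemma.

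**Theorem 2.2** (see [AB09, Chapter 21]). *For every $\lambda>0$ there are a constant $R$ and an algorithm that, given $N$, constructs in time $\operatorname{poly}(N)$ an $R$-regular multigraph on $[N]$ with the following property. If no edge has one end in $T$ and the other in $T'$, then $|T|\,|T'|\le\lambda^2N^2$.*

**Euclidean subspaces.** We need only the qualitative form of Dvoretzky's theorem.

**Theorem 2.3** ([Dvo61]). *For all $n\in\mathbb{N}$, $p\in[1,\infty]$, and $\xi\in(0,1)$, there are $d\in\mathbb{N}$ and a linear map $T:\mathbb{R}^n\to\mathbb{R}^d$ such that $(1-\xi)\|v\|_2\le\|Tv\|_p\le\|v\|_2$ for all $v$.*

## 3 Hardness of Splitting a Formula

For a CNF formula $\Phi$ and a set $U$ of variables, let $\Phi[U]$ consist of the clauses all of whose variables lie in $U$.

**Definition 3.1** (Splittability). A CNF formula $\Phi$ is *splittable* if its variables can be partitioned into two possibly empty sets $U_0,U_1$ such that $\Phi[U_0]$ and $\Phi[U_1]$ are both satisfiable.

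A *$(w,\Delta)$-formula* is a CNF formula in which every clause has between $1$ and $w$ literals, on distinct variables, and every variable occurs in at most $\Delta$ clauses.

**Theorem 3.2.** *There are constants $w,\Delta$ such that it is NP-hard to distinguish satisfiable $(w,\Delta)$-formulas from $(w,\Delta)$-formulas that are not splittable.*

If $\Phi$ expresses that a hypergraph is $2$-colorable, then $\Phi$ is splittable exactly when the hypergraph is $4$-colorable. Theorem 3.2 is therefore a weak form of known hardness results for hypergraph coloring [GHS02, DRS05]; see [GS11] for bounded degree. Since we can afford very wide clauses, there is a short deterministic reduction, which we include. It combines expander sampling, as in [AFWZ95], with the folded long code of [BGS98].

Let $\psi$ be a formula from Theorem 2.1, with clauses indexed by $[N]$. Fix $\lambda$ with $2\lambda^2<\gamma$, and take the $R$-regular multigraph on $[N]$ from Theorem 2.2. For $u\in[N]$, consider the clauses indexed by the neighbors of $u$. Let $V_u$ be the set of their variables, and let $A_u$ be the set of assignments to $V_u$ that satisfy all of them.

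Say that $u$ and $v$ *overlap* if $V_u\cap V_v\neq\emptyset$, where $u=v$ is allowed. A pair $(a,a')\in A_u\times A_v$ is *consistent* if $a$ and $a'$ agree on $V_u\cap V_v$. If some overlapping $u,v$ have no consistent pair, then $\psi$ is unsatisfiable, and we output the non-splittable formula $y\wedge\neg y$. Otherwise every $A_u$ is nonempty, and we define $\Phi$ as follows.

- **Variables.** For every $u$ and every unordered pair $\{F,A_u\setminus F\}$ with $F\subseteq A_u$, there is one variable. Its two literals are denoted $[u,F]$ and $[u,A_u\setminus F]$.
- **Clauses.** For overlapping $u,v$, consider any set $C$ of literals of the forms $[u,\cdot]$ and $[v,\cdot]$, on distinct variables. We include $C$ as a clause if, for every consistent pair $(a,a')$, it contains a literal $[u,F]$ with $a\in F$ or a literal $[v,F]$ with $a'\in F$.

We have $|A_u|\le 2^{3R}$, and every $u$ overlaps at most $15R^2$ vertices. So $\Phi$ is a $(w,\Delta)$-formula for constants $w,\Delta$ depending only on $R$, and it can be computed in polynomial time.

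### 3.1 Completeness

Given a satisfying assignment of $\psi$, set $[u,F]$ to true exactly when the restriction of the assignment to $V_u$ lies in $F$. The restrictions to any $V_u$ and $V_v$ form a consistent pair. Hence every clause of $\Phi$ is satisfied.

### 3.2 Soundness

Suppose that $U_0,U_1$ split $\Phi$, and combine satisfying assignments of $\Phi[U_0]$ and $\Phi[U_1]$ into one assignment. For $u\in[N]$ and $\mu\in\{0,1\}$, let $C_{u,\mu}$ be the set of false literals $[u,F]$ whose variable lies in $U_\mu$. These literals are on distinct variables. No set $C_{u,\mu}\cup C_{v,\mu}$ can be a clause of $\Phi$, since it would be a false clause of $\Phi[U_\mu]$. Define

$$L_{u,\mu}=A_u\setminus\bigcup_{[u,F]\in C_{u,\mu}}F.$$

**Claim 3.3.** *For every $u$, at least one of $L_{u,0}$ and $L_{u,1}$ is a singleton.*

*Proof.* Neither set is empty: if $L_{u,\mu}=\emptyset$, then $C_{u,\mu}$ is a clause, obtained with $v=u$.

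Suppose that both sets have at least two elements, and pick two elements from each. These pairs form a graph with at most two edges, which is bipartite. So there is $F\subseteq A_u$ such that each of $F$ and $A_u\setminus F$ meets both $L_{u,0}$ and $L_{u,1}$. One of the literals $[u,F]$ and $[u,A_u\setminus F]$ is false, and so belongs to some $C_{u,\mu}$. Its set is then disjoint from $L_{u,\mu}$, a contradiction. ∎

For each $u$, choose $\mu(u)$ and $a_u$ with $L_{u,\mu(u)}=\{a_u\}$.

**Claim 3.4.** *If $u\ne v$ overlap and $\mu(u)=\mu(v)$, then $(a_u,a_v)$ is consistent.*

*Proof.* Let $\mu=\mu(u)$. For every pair $(a,a')\neq(a_u,a_v)$, the set $C_{u,\mu}\cup C_{v,\mu}$ contains a literal $[u,F]$ with $a\in F$ or a literal $[v,F]$ with $a'\in F$. If $(a_u,a_v)$ were inconsistent, this set would therefore be a clause. ∎

Let $T$ be a set of at least $N/2$ vertices on which $\mu(\cdot)$ is constant. By Claim 3.4, the assignments $a_u$ for $u\in T$ extend to a common assignment of the variables of $\psi$. It satisfies every clause whose index has a neighbor in $T$. By Theorem 2.2, at most $2\lambda^2N<\gamma N$ indices have no such neighbor. So $\psi$ is not in the soundness case of Theorem 2.1. This proves Theorem 3.2.

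## 4 Containers and Wirings

### 4.1 Vertex Covers of the Hypercube

The following is a standard graph container argument, going back to Kleitman and Winston [KW82] and Sapozhenko [Sap01]. We state it for vertex covers rather than independent sets.

**Lemma 4.1.** *Let $D\ge2$ and $n=2^D$. There is a family $\mathcal K_D$ of at most $(eD/2)^{2n/D}$ subsets of $X$, each of size at least $n/3$, such that every vertex cover of $Q_D$ contains a member of $\mathcal K_D$.*

*Proof.* For $T\subseteq X$, let $\Gamma(T)$ be the set of vertices with a neighbor in $T$, and put

$$K(T)=\Gamma(T)\cup\{x\in X: x\text{ has at least }D/2\text{ neighbors outside }\Gamma(T)\}.$$

Let $\mathcal K_D=\{K(T):|T|\le 2n/D\}$. The bound on $|\mathcal K_D|$ follows from $\sum_{j\le t}\binom nj\le(en/t)^t$ with $t=2n/D$.

Every vertex outside $K(T)$ has more than $D/2$ neighbors in $\Gamma(T)\subseteq K(T)$. Counting these edges gives $(n-|K(T)|)\,D/2\le D\,|K(T)|$. Hence $|K(T)|\ge n/3$.

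Now let $W$ be a vertex cover, so that $I=X\setminus W$ is independent. Start with $T=\emptyset$. As long as some $x\in I$ has at least $D/2$ neighbors outside $\Gamma(T)$, add it to $T$. Each step enlarges $\Gamma(T)$ by at least $D/2$, so the final set has $|T|\le 2n/D$.

Since $T\subseteq I$ and $I$ is independent, $I$ is disjoint from $\Gamma(T)$. By the stopping rule, it is disjoint from the rest of $K(T)$ as well. Thus $K(T)\subseteq W$. ∎

### 4.2 Wiring Against a Small Family

The next lemma arranges distinct points in a table. Its rows will correspond to occurrences of a variable, and its columns to repetitions of a check.

**Lemma 4.2.** *For all positive integers $w\le q$ and all $\delta\in(0,1)$, there are $\theta,\kappa\in(0,1)$ and $n_0$ with the following property. Let $\Omega$ be a set of size $n\ge n_0$, and let $\mathcal F$ be a family of at most $2^{\theta n}$ subsets of $\Omega$, each of size at least $\delta n$. Then there are $t\in\mathbb{N}$ and an injective map $\pi:[q]\times[t]\to\Omega$ such that, for all $r\in[w]$, all distinct $a_1,\dots,a_r\in[q]$, and all $F_1,\dots,F_r\in\mathcal F$,*

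$$\bigl|\{\tau\in[t]:\pi(a_j,\tau)\in F_j\text{ for all }j\in[r]\}\bigr|\ge\kappa n .$$

*Proof.* Put

$$\eta=(\delta/2)^w,\qquad \kappa=\frac{\eta\delta}{8q},\qquad \theta=\frac{\kappa}{8w},\qquad t=\left\lfloor\frac{\delta n}{2q}\right\rfloor .$$

For $n\ge 2q/\delta$ we have $t\ge\delta n/(4q)$, and so $\eta t/2\ge\kappa n$.

Choose the values of $\pi$ one at a time, column by column, each uniformly among the elements not yet used. At most $\delta n/2$ elements are ever used. So, conditioned on all earlier values, the next value lies in any given member of $\mathcal F$ with probability at least $\delta/2$.

Fix $r$, the rows $a_j$, and the sets $F_j$. Since the rows are distinct, each column meets the requirement with probability at least $\eta$, conditioned on all earlier columns. The number of such columns therefore stochastically dominates a binomial variable with parameters $t$ and $\eta$. By the Chernoff bound, it is below $\eta t/2$ with probability at most $e^{-\eta t/8}\le e^{-\kappa n/4}$.

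There are at most $w\,q^w\,2^{\theta nw}\le w\,q^w e^{\kappa n/8}$ choices of $r$, the rows, and the sets. The total failure probability is thus at most $w\,q^we^{-\kappa n/8}$, which is less than $1$ for large $n$. ∎

## 5 Hardness of Fair $k$-Center from Blocks

We first isolate the geometric properties that the reduction needs.

**Definition 5.1** (Block). An *$(m,D,\rho)$-block* in a metric space consists of distinct points of three kinds:

- a *hub* $h_x$ for every vertex $x$ of $Q_D$;
- a *leaf* $z_{x,i}$ for every vertex $x$ and every $i\in[m]$;
- a *client* $c_{e,i}$ for every edge $e$ of $Q_D$ and every $i\in[m]$.

They must satisfy the following properties.

- **(P1)** *Hub proximity:* $\operatorname{dist}(h_x,z_{x,i})\le1$ for all $x$ and $i$.
- **(P2)** *Client proximity:* $\operatorname{dist}(z_{x,i},c_{e,i})\le1$ whenever $x\in e$.
- **(P3)** *Separation:* if $e=\{x,x'\}$, then $c_{e,i}$ is at distance at least $\rho$ from every hub and leaf other than $h_x$, $h_{x'}$, $z_{x,i}$, and $z_{x',i}$.

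**Theorem 5.2.** *There are absolute constants $m,D\ge2$ for which the following holds. Fix $p\in[1,\infty]$, $d\in\mathbb{N}$, and $\rho>1$, and suppose that $(\mathbb{Q}^d,\ell_p)$ contains an $(m,D,\rho)$-block. Then it is NP-hard to distinguish $\mathsf{OPT}\le1$ from $\mathsf{OPT}\ge\rho$ on paired instances in $(\mathbb{Q}^d,\ell_p)$.*

The rest of this section proves Theorem 5.2.

### 5.1 Choice of Parameters

Let $w,\Delta$ be the constants of Theorem 3.2, and let $q=w\Delta$. We choose the remaining constants in the following order.

1. Apply Lemma 4.2 with $\delta_1=1/6$ to obtain $\theta_1,\kappa_1,n_1$.
2. Apply Lemma 4.2 with $\delta_2=\kappa_1/(6w)$ to obtain $\theta_2,\kappa_2,n_2$.
3. Let $m=\lceil 2/\theta_2\rceil$.
4. Choose $D\ge 2$ so large that $s=2^{D-1}$ satisfies $s\ge\max(n_1,n_2)$ and
$$2\,|\mathcal K_D|^m\le 2^{\theta_1s}.\tag{1}$$

The last step is possible because $m$ is already fixed, while Lemma 4.1 gives $\log_2|\mathcal K_D|\le(4s/D)\log_2(eD/2)=o(s)$.

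Let $\Omega=\{0,1\}^{D-1}$, so that $|\Omega|=s$. For $\mathbf K=(K_1,\dots,K_m)\in\mathcal K_D^m$ and $b\in\{0,1\}$, define

$$E(\mathbf K,b)=\{(\omega,i)\in\Omega\times[m]:\omega^b\in K_i\},$$

$$A(\mathbf K,b)=\{\omega\in\Omega:\omega^b\in K_i\text{ for at least }m/6\text{ indices }i\}.$$

We use two families.

- $\mathcal F_1$ consists of the sets $A(\mathbf K,b)$ that have size at least $\delta_1s$.
- $\mathcal F_2$ consists of the sets $E(\mathbf K,b)\cap(Y\times[m])$, with $Y\subseteq\Omega$, that have size at least $\delta_2ms$.

By (1), we have $|\mathcal F_1|\le2^{\theta_1s}$ and $|\mathcal F_2|\le 2^{\theta_1s}\cdot 2^s\le2^{2s}\le2^{\theta_2ms}$. Lemma 4.2 therefore provides injective maps

$$\pi_1:[q]\times[t_1]\to\Omega\qquad\text{and}\qquad\pi_2:[q]\times[t_2]\to\Omega\times[m]$$

for $\mathcal F_1$ and $\mathcal F_2$, respectively. These maps and the block are fixed finite objects, independent of the input. The reduction below is thus deterministic.

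### 5.2 The Construction

Let $\Phi$ be a $(w,\Delta)$-formula. For every variable $y$, take a copy of the block, with points $h^y_x$, $z^y_{x,i}$, and $c^y_{e,i}$.

**Rows.** Order the literals of each clause and the occurrences of each variable. If the $j$-th literal of a clause is the $o$-th occurrence of its variable, assign it the row $(o-1)w+j\in[q]$. The literals of a clause receive distinct rows, and so do the occurrences of a variable.

**Forbidden sets.** Consider a clause with variables $y_1,\dots,y_r$ and rows $a_1,\dots,a_r$. Let $f_j\in\{0,1\}$ be the value of $y_j$ that falsifies its literal. We declare the following sets *forbidden*.

- For each $\tau\in[t_1]$, write $\omega_j=\pi_1(a_j,\tau)$ and $x_j=\omega_j^{1-f_j}$. The *hub set* $\{h^{y_j}_{x_j}:j\in[r]\}$ is forbidden.
- For each $\tau\in[t_2]$, write $(\omega_j,i_j)=\pi_2(a_j,\tau)$ and $x_j=\omega_j^{f_j}$. The *leaf set* $\{z^{y_j}_{x_j,i_j}:j\in[r]\}$ is forbidden.

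In addition, each client forms a forbidden set by itself. The forbidden sets are pairwise disjoint, because $\pi_1$ and $\pi_2$ are injective and the occurrences of a variable have distinct rows.

**Groups.** We enforce the forbidden sets with a version of the clause gadget of [CLLW16]. For each forbidden set $Z$, create a *station* consisting of $|Z|$ distinct rational points on an axis-parallel segment of length $1$. Match the points of $Z$ with the points of its station. Every matched pair is a group, and every remaining point is a group by itself. All quotas are $1$.

Finally, translate the blocks and stations by integer multiples of the first unit vector so that any two of them are at distance at least $\rho$. This gives a paired instance in $\mathbb{Q}^d$, computable in polynomial time.

### 5.3 Completeness

**Lemma 5.3.** *If $\Phi$ is satisfiable, then $\mathsf{OPT}\le1$.*

*Proof.* Let $\sigma$ be a satisfying assignment. In the block of $y$, select all leaves $z^y_{x,i}$ with $x$ of parity $\sigma(y)$, and all hubs $h^y_x$ with $x$ of parity $1-\sigma(y)$. Let $S_0$ be the set of selected points.

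By (P1), every hub and leaf is within distance $1$ of $S_0$. Every edge of $Q_D$ has an endpoint of parity $\sigma(y)$, so by (P2) the same holds for every client.

No forbidden set is contained in $S_0$. This is clear for clients. For a clause, choose $j$ with $\sigma(y_j)=1-f_j$. In the block of $y_j$, no hub of parity $1-f_j$ and no leaf of parity $f_j$ is selected. Hence every hub set and leaf set of this clause has a point outside $S_0$.

Extend $S_0$ to a set $S$ by adding every point that forms a group by itself, and every station point whose partner is not in $S_0$. Then $S$ contains exactly one point of each group. It also contains a point of each station, and stations have diameter at most $1$. So $S$ has radius at most $1$. ∎

### 5.4 Soundness

Let $S$ be a feasible set of radius less than $\rho$. We show that $\Phi$ is splittable.

Every station must contain a center, and the partner of that center is not in $S$. Therefore

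$$\text{no forbidden set is contained in }S.\tag{2}$$

In particular, no client is a center.

**Lemma 5.4.** *For every variable $y$ there is $b\in\{0,1\}$ such that at least one of the following holds.*

- **(H)** *There is $A\in\mathcal F_1$ such that $h^y_{\omega^b}\notin S$ for fewer than $\kappa_1s/w$ elements $\omega\in A$.*
- **(L)** *There is $B\in\mathcal F_2$ such that $z^y_{\omega^b,i}\in S$ for all $(\omega,i)\in B$.*

*Proof.* For $i\in[m]$, let

$$W_i=\{x\in X: h^y_x\in S\text{ or }z^y_{x,i}\in S\}.$$

Each client $c^y_{e,i}$ has a center at distance less than $\rho$, which must be a hub or leaf of the same block. By (P3), some endpoint of $e$ lies in $W_i$. Thus $W_i$ is a vertex cover of $Q_D$, and by Lemma 4.1 it contains some $K_i\in\mathcal K_D$. Put $\mathbf K=(K_1,\dots,K_m)$.

Each $K_i$ has at least $2s/3$ elements, so $|E(\mathbf K,0)|+|E(\mathbf K,1)|\ge2ms/3$. Choose $b$ with $|E(\mathbf K,b)|\ge ms/3$, and let $A=A(\mathbf K,b)$. Then

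$$\frac{ms}{3}\le|E(\mathbf K,b)|\le m|A|+\frac{ms}{6}.$$

Hence $|A|\ge s/6$, and $A\in\mathcal F_1$.

Let $Y=\{\omega\in A:h^y_{\omega^b}\notin S\}$. If $|Y|<\kappa_1s/w$, then (H) holds. Otherwise let $B=E(\mathbf K,b)\cap(Y\times[m])$. Since $Y\subseteq A$, we have

$$|B|\ge|Y|\cdot\frac m6\ge\delta_2ms,$$

and so $B\in\mathcal F_2$. For $(\omega,i)\in B$, we have $\omega^b\in K_i\subseteq W_i$ and $h^y_{\omega^b}\notin S$. This forces $z^y_{\omega^b,i}\in S$, so (L) holds. ∎

For every variable $y$, fix a value $b_y$ as in Lemma 5.4. We define a partition and an assignment $\sigma$ as follows.

- If (H) holds, put $y$ in $U_0$, set $\sigma(y)=1-b_y$, and let $A_y$ be a witness for (H).
- Otherwise put $y$ in $U_1$, set $\sigma(y)=b_y$, and let $B_y$ be a witness for (L).

**Lemma 5.5.** *The assignment $\sigma$ satisfies both $\Phi[U_0]$ and $\Phi[U_1]$.*

*Proof.* Consider a clause with variables $y_1,\dots,y_r$, rows $a_1,\dots,a_r$, and falsifying values $f_1,\dots,f_r$. Suppose that $\sigma(y_j)=f_j$ for all $j$.

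*Case 1: all $y_j$ lie in $U_0$.* Then $b_{y_j}=1-f_j$ for all $j$. By the choice of $\pi_1$, at least $\kappa_1s$ columns $\tau$ satisfy $\pi_1(a_j,\tau)\in A_{y_j}$ for all $j$.

Fix $j$. By (H) and the injectivity of $\pi_1$, in fewer than $\kappa_1s/w$ of these columns does the $j$-th point of the corresponding hub set lie outside $S$. Since $r\le w$, some column has its entire hub set in $S$. This contradicts (2).

*Case 2: all $y_j$ lie in $U_1$.* Then $b_{y_j}=f_j$ for all $j$. By the choice of $\pi_2$, some column $\tau$ satisfies $\pi_2(a_j,\tau)\in B_{y_j}$ for all $j$. By (L), the corresponding leaf set is contained in $S$. This again contradicts (2). ∎

So if $\Phi$ is not splittable, then $\mathsf{OPT}\ge\rho$. Together with Lemma 5.3 and Theorem 3.2, this proves Theorem 5.2.

## 6 Embedding Blocks into $\ell_p$-metrics

Throughout this section, $m$ and $D$ are the constants of Theorem 5.2. Both embeddings use one observation about midpoints of cube edges.

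**Observation 6.1.** *Let $e=\{x,x'\}$ be an edge of $Q_D$, let $u\in X$, and let $v=2u-x-x'$. In the coordinate where $x$ and $x'$ differ, $v$ has entry $\pm1$. If $u\in e$, all other entries of $v$ are $0$. If $u\notin e$, at least one other entry is $\pm2$.*

### 6.1 The $\ell_1$- and $\ell_\infty$-metrics

**Proposition 6.2.** *The space $(\mathbb{Z}^{D+m},\ell_1)$ contains an $(m,D,3)$-block.*

*Proof.* Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\mathbb{R}^m$, and set

$$h_x=(2x,\mathbf 0),\qquad z_{x,i}=(2x,\mathbf e_i),\qquad c_{\{x,x'\},i}=(x+x',\mathbf e_i).$$

These points are distinct, and (P1) and (P2) hold with equality.

For (P3), consider a client $c_{e,i}$. If $u\notin e$, then by Observation 6.1 the first $D$ coordinates alone contribute at least $3$ to its distance from $h_u$ and from every $z_{u,j}$. If $u\in e$ and $j\ne i$, its distance from $z_{u,j}$ is $1+\|\mathbf e_i-\mathbf e_j\|_1=3$. ∎

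*Proof of Theorem 1.1.* For $p=1$, combine Proposition 6.2 with Theorem 5.2.

For $p=\infty$, let $n=D+m$. The map $v\mapsto(\langle\chi,v\rangle)_{\chi\in\{\pm1\}^n}$ embeds $(\mathbb{Z}^n,\ell_1)$ isometrically into $(\mathbb{Z}^{2^n},\ell_\infty)$, so Theorem 5.2 applies again. Padding with zero coordinates, we may take $d=2^n$ in both cases. ∎

**Remark 6.3.** In a fixed dimension, the $\ell_p$-norm converges to the $\ell_1$-norm as $p\to1$ and to the $\ell_\infty$-norm as $p\to\infty$, uniformly on the unit sphere. So for every $\varepsilon>0$, Theorem 1.1 also gives hardness within $3-\varepsilon$ for all $p$ close enough to $1$ and for all sufficiently large $p$.

### 6.2 The Euclidean Metric and General $\ell_p$-metrics

**Proposition 6.4.** *The space $(\mathbb{R}^{D+m},\ell_2)$ contains an $(m,D,\sqrt{4+1/m})$-block.*

*Proof.* Let $v_1,\dots,v_m\in\mathbb{R}^m$ be the vertices of a regular simplex centered at the origin, with $\|v_i\|_2=1$ and $\langle v_i,v_j\rangle=-1/(m-1)$ for $i\ne j$. Put

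$$\alpha=\frac12-\frac1{2m},\qquad\beta=\sqrt{1-\alpha^2},$$

and set

$$h_x=(2\beta x,\mathbf 0),\qquad z_{x,i}=(2\beta x,v_i),\qquad c_{\{x,x'\},i}=\bigl(\beta(x+x'),(1+\alpha)v_i\bigr).$$

These points are distinct. Property (P1) is immediate, and (P2) holds because $\beta^2+\alpha^2=1$. For (P3), consider a client $c_{e,i}$ and a hub or leaf at the vertex $u$.

*Case 1: $u\notin e$.* By Observation 6.1, the first $D$ coordinates contribute at least $5\beta^2$ to the squared distance. In the last $m$ coordinates, the client has norm $1+\alpha$, while hubs and leaves have norm at most $1$. So the squared distance is at least

$$5\beta^2+\alpha^2=5-\Bigl(1-\frac1m\Bigr)^2\ge4+\frac1m .$$

*Case 2: $u\in e$, and the point is a leaf $z_{u,j}$ with $j\ne i$.* The squared distance is

$$\beta^2+\|(1+\alpha)v_i-v_j\|_2^2=3+2\alpha+\frac{2(1+\alpha)}{m-1}\ge4-\frac1m+\frac2{m-1}\ge4+\frac1m .$$

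This proves (P3). ∎

*Proof of Theorem 1.2.* Let $\varepsilon_0=1/(5m)$, so that $2+\varepsilon_0<\sqrt{4+1/m}$. Choose $\xi\in(0,1)$ with

$$(1-\xi)^2\sqrt{4+1/m}>2+\varepsilon_0 .$$

Fix $p$, and let $T:\mathbb{R}^{D+m}\to\mathbb{R}^{d(p)}$ be the map given by Theorem 2.3. Apply $(1-\xi)T$ to the block of Proposition 6.4. The images are distinct. In the $\ell_p$-metric, the distances in (P1) and (P2) are now strictly less than $1$, and those in (P3) are strictly greater than $2+\varepsilon_0$.

These are finitely many strict inequalities, so they persist when the points are moved to sufficiently close rational points. We obtain an $(m,D,2+\varepsilon_0)$-block in $(\mathbb{Q}^{d(p)},\ell_p)$, and Theorem 5.2 completes the proof. ∎
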